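\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\tor}{{\mathfrak t}}
\newcommand{\Pol}{{\mathrm P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\PSH}{PSH}
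\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Degenerate Mabuchi solitons]{Degenerate Mabuchi solitons and K\"ahler metrics of scalar curvature at most $2(n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth Fano $n$-fold and $v$ a normalized nonnegative Lipschitz weight, which may vanish on an open part of the momentum polytope. We prove that three conditions are equivalent: the existence of an anticanonical K\"ahler metric of scalar curvature $2(n+1-v)$, the existence of a weak $v$-soliton, and $v$-weighted K-polystability on special test configurations. The condition $v\ge0$ cannot be relaxed to $v\ge-\eps$. As an application, we extend the correspondence between Mabuchi solitons and extremal metrics to all Fano manifolds, with no bound on the Mabuchi constant, by truncating both equations.
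\end{abstract}

\maketitle

\section{Introduction}

On a smooth Fano variety $X$ of dimension $n$ with nonzero Futaki invariant, there are two classical replacements for a K\"ahler--Einstein metric. Calabi's \emph{extremal} metrics are the critical points of the $L^2$-norm of the scalar curvature. \emph{Mabuchi solitons}~\cite{Mab} are the critical points of the $L^2$-norm of $e^{h_\omega}$, where $h_\omega$ is the normalized Ricci potential. Fix a maximal compact torus $\T\subset\Aut_0(X)$, with canonical polytope $\Pol_X$ and momentum maps $\mu_\omega$. The two equations then read
\[\Scal(\omega)=\ell_{\rm ext}(\mu_\omega),\qquad e^{h_\omega}=n+1-\tfrac12\ell_{\rm ext}(\mu_\omega),\]
where $\ell_{\rm ext}$ is the extremal affine-linear function. The second one is a special case of the \emph{$v$-soliton} equation $e^{h_\omega}=v(\mu_\omega)$ of \cite{BN,HL}. It has no smooth solution unless $\ell_{\rm ext}<2(n+1)$ on $\Pol_X$.

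Building on observations of Mabuchi and Nakamura, Apostolov--Lahdili--Nitta \cite{ALN} proved that for a smooth normalized weight $v>0$, a $v$-soliton exists if and only if $2\pi c_1(X)$ contains a solution of
\begin{equation}\label{scal}
\Scal(\omega)=2\big(n+1-v(\mu_\omega)\big).
\end{equation}
Hisamoto--Nakamura \cite{HN} found an analytic proof. Nakamura \cite{Nak} replaced $\Scal$ by an arbitrary weighted scalar curvature, a result which he reports was found independently by the authors of \cite{ALN}.

All these works need $v$ to be strictly positive, because they rest on the coercivity of the $v$-weighted Ding functional. For the affine weight $n+1-\frac12\ell_{\rm ext}$, Yao \cite{Yao2} showed that uniform Ding stability fails as soon as the weight has a zero. We show that the correspondence nevertheless holds for all nonnegative weights. Below, $\int_\Pol$ denotes integration on $\Pol_X$ against the Duistermaat--Heckman probability measure.

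\begin{thm}\label{main}
Let $(X,\T)$ be a smooth Fano manifold and $v\ge0$ a Lipschitz function on $\Pol_X$ with $\int_\Pol v=1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $2\pi c_1(X)$ contains a $\T$-invariant K\"ahler metric, with $C^4$ potential, solving \eqref{scal};
\item[(ii)] $X$ admits a weak $v$-soliton (Definition~\ref{d:weak});
\item[(iii)] $X$ is $v$-K-polystable on special test configurations (Definition~\ref{d:stab}).
\end{enumerate}
The weak $v$-soliton is unique modulo $\T_\C$. If $v$ is smooth, so is the metric in {\rm(i)}.
\end{thm}

For smooth $v>0$ the weak solitons are smooth, and we recover the theorem of \cite{ALN}. Corollary~\ref{c:weighted} extends the theorem of \cite{Nak} in the same way. The range $v\ge0$ is sharp: for every toric Fano manifold and every $\eps>0$, there is a smooth $v\ge-\eps$ satisfying (iii) but not (i) (Proposition~\ref{p:sharp}). In the toric case, existence statements for $v\ge0$ are already available through real convex analysis, see \cite{ZZ,DJ} for (i) and \cite{BB,CK} for (ii).

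Allowing $v$ to vanish on open sets lets us remove the hypothesis on $\ell_{\rm ext}$ from the theory of Mabuchi solitons. On every Fano manifold there is a unique affine-linear function $\ell_X$ such that
\[v_X:=\max(\ell_X,0)\]
has mass $1$ and barycentre $0$. For toric varieties, this truncation appears in Yao's description of the optimal destabilizer \cite{Yao1}. The number $\int_\Pol v_X^2$ is a lower bound for the mean square of $e^{h_\omega}$. It is also a lower bound for the mean square of $n+1-\frac12\Scal(\omega)$ among invariant metrics with $\Scal(\omega)\le2(n+1)$. In both cases, equality means that the function equals $v_X(\mu_\omega)$ (Lemma~\ref{l:vX}).

\begin{cor}\label{c:mab}
For any smooth Fano manifold $(X,\T)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $2\pi c_1(X)$ contains a $\T$-invariant K\"ahler metric, with $C^4$ potential, such that
$\Scal(\omega)=2(n+1)-2\max(\ell_X(\mu_\omega),0)$;
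\item[(ii)] $X$ admits a weak $v_X$-soliton;
\item[(iii)] $X$ is $v_X$-K-polystable on special test configurations.
\end{enumerate}
The soliton is then a smooth K\"ahler metric on an explicit dense Zariski open set $X^\circ$, on which $\ell_X(\mu_\omega)>0$ and
\[\Ric(\omega)-\omega=\ddb\log\ell_X(\mu_\omega).\]
If $\ell_{\rm ext}\le2(n+1)$ on $\Pol_X$, equality being allowed, then $v_X=n+1-\frac12\ell_{\rm ext}$, and {\rm(i)} says that $2\pi c_1(X)$ contains an extremal metric.
\end{cor}

When $\max\ell_{\rm ext}>2(n+1)$, the metric in (i) is not extremal, and we claim no criterion for extremal metrics in that range. The truncation cannot be omitted: every toric Fano manifold satisfies (iii), while the toric example of \cite{HSY} has no extremal metric in $2\pi c_1(X)$.

The main new estimate is a Moser--Trudinger inequality for degenerate weights (Proposition~\ref{p:MT}), which takes the place of the coercivity of the Ding functional. The implication (ii)$\Rightarrow$(iii) adapts Berndtsson's uniqueness argument \cite{Bo1} to potentials which need not have full mass. The implication (iii)$\Rightarrow$(i) adapts the finite generation method of \cite{LXZ,BLXZ}, and combines it with C.~Li's results on geodesic rays \cite{Li2}.

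\section{Preliminaries}

\subsection{Conventions}
We write metrics on $K_X^{-1}$ additively, so that $e^{-\phi}$ is a measure on $X$ and $\omega_\phi=\ddb\phi\in2\pi c_1(X)$. Metrics and measures are always $\T$-invariant. We denote by $\cH\subset\cE^1\subset\PSH$ the spaces of smooth positively curved metrics, of finite energy psh metrics, and of all psh metrics. We fix $\phi_0\in\cH$ such that $\rho_0:=e^{-\phi_0}$ has mass $1$, and put
\[\omega_0=\omega_{\phi_0},\qquad\varphi=\phi-\phi_0,\qquad\Lambda(\phi)=\sup_X\varphi,\qquad\phi^{(k)}=\max(\phi,\phi_0-k).\]

For $\xi\in\tor={\rm Lie}(\T)$, let $Y_\xi$ be the multiple of $J\xi$ such that $\langle\mu_{\phi+f}-\mu_\phi,\xi\rangle=Y_\xi f$. We write $\phi^\xi$ and $\rho^\xi$ for pull-backs by the time-one flow of $Y_\xi$. The canonical normalization of the momentum map is $\frac{d}{dt}\phi^{t\xi}=\langle\mu_{\phi^{t\xi}},\xi\rangle$, and $0$ is then an interior point of $\Pol_X$. We decompose
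\[R_m=H^0(X,K_X^{-m})=\bigoplus_\alpha R_{m,\alpha},\qquad N_m=\dim R_m,\]
so that $(\log|s|^2)^\xi=\log|s|^2+\langle\alpha,\xi\rangle$ for $s\in R_{m,\alpha}$. Such an $s$ is called an eigensection.

A \emph{weight} is a continuous function $g$ on $\Pol_X$. It is \emph{centred} if $\int_\Pol g=1$ and $\int_\Pol xg=0$. Let $v\ge0$ be centred, and let $\hat v_j\ge v$ be smooth positive weights converging uniformly to $v$. Let $\xi_j$ minimize the proper strictly convex function $\xi\mapsto\int_\Pol e^{\langle x,\xi\rangle}\hat v_j$. Then $\xi_j\to0$, and for suitable $c_j\to1$ the weights
\begin{equation}\label{vj}
v_j=c_je^{\langle x,\xi_j\rangle}\hat v_j
\end{equation}
are smooth, positive and centred. They converge uniformly to $v$ and satisfy $v_j\ge(1-o(1))v$. We also fix one smooth positive centred weight $v_+$, for instance the normalized K\"ahler--Ricci soliton weight.

\subsection{Weak $v$-solitons}
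For $\phi\in\cH$ put $\MA_g(\phi)=g(\mu_\phi)\,\omega_\phi^n/\int_X\omega_0^n$, and let $\bE_g$ be the primitive of $\MA_g$ vanishing at $\phi_0$. We use the following facts from \cite{BN} (see also \cite{HL,AJL}), for $g\ge0$.
\begin{itemize}
\item[(P1)] $\MA_g$ and $\bE_g$ extend to $\cE^1$, linearly in $g$, and are continuous along monotone sequences and for the distance $d_1$. The measure $\MA_g(\phi)$ is positive, has mass $\int_\Pol g$, and is local in the plurifine topology. The functional $\bE_g$ is nondecreasing, concave, and affine along geodesics.
\item[(P2)] If $g>0$, $\int_\Pol g=1$ and $\rho$ is a probability measure of finite entropy, then any maximizer of $\bE_g(\phi)-\int\varphi\,d\rho$ on $\cE^1$ satisfies $\MA_g(\phi)=\rho$.
\item[(P3)] For $\phi\in\cH$, let $e^{-\lambda_{\alpha,i}}$ be the eigenvalues on $R_{m,\alpha}$ of $\int|s|^2e^{-m\phi}d\rho_0$ relative to $\int|s|^2e^{-m\phi_0}d\rho_0$. Then $\bE_g(\phi)=\lim_m\frac1{mN_m}\sum_{\alpha,i}g(\alpha/m)\lambda_{\alpha,i}$.
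\end{itemize}
For arbitrary $\phi\in\PSH$ one sets
\[\MA_g(\phi)=\lim_k{\bf 1}_{\{\varphi>-k\}}\MA_g(\phi^{(k)}),\qquad\bE_g(\phi)=\lim_k\bE_g(\phi^{(k)})\ge-\infty.\]
Then $\bE_g$ is continuous along decreasing sequences, hence upper semicontinuous.

\begin{defn}\label{d:weak}
Let $v\ge0$ and $\int_\Pol v=1$. A \emph{weak $v$-soliton} is a metric $\phi\in\PSH$ such that $\int_Xe^{-\phi}=1$ and $\MA_v(\phi)=e^{-\phi}$.
\end{defn}

For $g\ge0$ with $\int_\Pol g=1$ we put
\[\bL(\phi)=-\log\int_Xe^{-\phi},\qquad\bD_g=\bL-\bE_g,\qquad\bJ_g=\Lambda-\bE_g\ge0,\qquad\bJ=\bJ_1.\]
The functional $\bJ$ differs from Aubin's by a bounded amount. The formula
\[\bJ_g(\phi)=\int_0^1\int_X(\Lambda(\phi)-\varphi)\MA_g(\phi_0+t\varphi)\,dt\]
extends $\bJ_g$ linearly and monotonically in $g$. Together with concavity, it gives on $\cE^1$
\begin{equation}\label{J}
|\bE_g-\bE_{g'}|\le\|g-g'\|_\infty\bJ,\qquad\bJ_g(\phi)\le\int(\Lambda(\phi)-\varphi)\MA_g(\phi)\le(n+1)\|g\|_\infty\bJ(\phi).
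\end{equation}
We have $\bE_g(\phi^\xi)=\bE_g(\phi)+\int_\Pol\langle x,\xi\rangle g$. Thus $\bE_g$ and $\bD_g$ are $\T_\C$-invariant exactly when $g$ is centred.

\begin{lemma}\label{l:proper}
If $g\ge0$ is centred, then $\max\big(\bJ_g(\phi),\bJ_g(\phi^\xi)\big)\ge\frac12\int_\Pol|\langle x,\xi\rangle|g$ for all $\phi\in\PSH$.
\end{lemma}
\begin{proof}
By decreasing approximation we may take $\phi\in\cH$. With $a=\max(\Lambda(\phi),\Lambda(\phi^\xi))$ we have $\phi\le\phi_0+a$ and $\phi\le\phi_0^{-\xi}+a$. In (P3) this gives $\lambda_{\alpha,i}\le ma+\min(0,-\langle\alpha,\xi\rangle)+O(1)$. Hence $\bE_g(\phi)\le a-\frac12\int_\Pol|\langle x,\xi\rangle|g$.
\end{proof}

We call $\phi$ \emph{reduced} if $\Lambda(\phi^\xi)\ge\Lambda(\phi)=0$ for all $\xi$. By Lemma~\ref{l:proper}, every $\phi\in\cE^1$ can be made reduced by acting with $\T_\C$ and adding a constant.

\subsection{Weighted K-polystability}\label{s:stab}
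We describe an invariant filtration of $R=\bigoplus R_m$ by its order function $\lambda$. Choosing bases $(s_{\alpha,i})$ of the spaces $R_{m,\alpha}$ compatible with $\lambda$, we put
\[S_{g,m}(\lambda)=\frac1{mN_m}\sum_{\alpha,i}g(\alpha/m)\lambda(s_{\alpha,i}),\qquad S_g(\lambda)=\lim_mS_{g,m}(\lambda).\]
This applies to any invariant valuation $\nu$ of finite log discrepancy $A(\nu)$. By \cite{BlJ,RTZ}, we have $\nu\le CmA(\nu)$ on $R_m\setminus\{0\}$. Moreover, given $g>0$ and $\eps>0$, for all large $m$ and all such $\nu$,
\begin{equation}\label{Sm}
S_{g,m}(\nu)\le(1+\eps)S_g(\nu).
\end{equation}
We put $\beta_v(\nu)=A(\nu)-S_v(\nu)$, and $\lambda_\nu=\nu-mA(\nu)$ on $R_m$. An invariant quasi-monomial valuation $\nu$ has invariant quasi-monomial twists $\nu_\xi$, with $\lambda_{\nu_\xi}=\lambda_\nu+\langle\alpha,\xi\rangle$ on $R_{m,\alpha}$ \cite{Li1}. The twists of the trivial valuation are denoted by $\wt_\xi$.

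A $\T_\C$-equivariant ample test configuration gives a filtration $\lambda$ and a non-Archimedean potential $\chi$, with $\lambda\le\nu+m\chi(\nu)$ on $R_m$ for every $\nu$. Its weighted Ding invariant is $\bD_v^{\rm NA}=\inf(A+\chi)-S_v(\lambda)$. Take $m$ sufficiently divisible and a compatible basis $(s_i)$ of $R_m$ made of eigensections, and put
\[\psi_t[\lambda]=\tfrac1m\log\sum_ie^{t\lambda(s_i)}|s_i|^2.\]
Each $\phi\in\cH$ is the origin of a geodesic ray $\phi_t=\psi_t[\lambda]+O(1)$, which depends monotonically on $\phi$ \cite{Ber}. Along this ray $\bE_v$ has slope $S_v(\lambda)$ \cite{HL}.

For a special test configuration we have, up to a shift, $\lambda=\lambda_\nu$ with $\nu$ divisorial or trivial, and $\bD^{\rm NA}_v=\beta_v(\nu)$. As $\T$ is maximal, the configuration is a product exactly when $\nu=\wt_\xi$ for some $\xi$.

\begin{defn}\label{d:stab}
Let $\int_\Pol v=1$. We say that $X$ is \emph{$v$-K-polystable on special test configurations} if $\beta_v(\nu)\ge0$ for every $\T_\C$-equivariant special test configuration, with equality only for products.
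\end{defn}
Since $\beta_v(\wt_\xi)=-\int_\Pol\langle x,\xi\rangle v$, this condition forces $v$ to be centred.

\section{Weighted Mabuchi energies and entropy}

For a probability measure $\rho$, let $\Ent\rho=\int\log(\rho/\rho_0)\,d\rho\ge0$. In the spirit of Berman's thermodynamical formalism \cite{BerT}, we consider, for $\rho$ of finite entropy,
\[\bQ_g(\rho,\phi)=\Ent\rho+\int\varphi\,d\rho-\bE_g(\phi).\]
If $g$ is centred, then $\bQ_g(\rho^\xi,\phi^\xi)=\bQ_g(\rho,\phi)$. We also have $\bD_g(\phi)=\bQ_g(e^{\bL(\phi)-\phi},\phi)$. The inequality
\begin{equation}\label{gibbs}
\int f\,d\rho\le\Ent\rho+\log\int e^fd\rho_0
\end{equation}
and the positivity of Tian's $\alpha$-invariant give
\begin{equation}\label{alpha}
\int(\Lambda(\phi)-\varphi)\,d\rho\le C(\Ent\rho+1),\qquad\bQ_g(\rho,\phi)\ge\bJ_g(\phi)-C(\Ent\rho+1).
\end{equation}

For a smooth weight $u>0$ with $\int_\Pol u=1$, we put
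\[\bM^v_u(\phi)=\bQ_v(\MA_u(\phi),\phi).\]
Let $\tilde u=2(nu+\langle du,x\rangle)$. By \cite[Lemma~2]{ALN}, $\bM^v_u$ is, up to a positive factor and an additive constant, Lahdili's energy \cite{Lah} for $(u,\tilde u+2(u-v))$-cscK metrics. In particular, the critical points of $\bM_1^v$ are the solutions of \eqref{scal}, and those of $\bM^u_u$ are the $u$-solitons.

We call $\bM^v_u$ \emph{coercive} if $v$ is centred and $\bM^v_u(\phi)\ge\delta\inf_\xi\bJ(\phi^\xi)-C$ on $\cH$ for some $\delta>0$. Such an inequality extends to $\cE^1$, by $d_1$-approximation with convergent entropy \cite{BDL,AJL}.

We put $\Ent_\T\rho=\inf_\xi\Ent\rho^\xi$, and call $\rho$ \emph{balanced} if $\Ent_\T\rho=\Ent\rho$. The function
\begin{equation}\label{entxi}
\xi\longmapsto\Ent\rho^\xi-\Ent\rho=\int(\phi_0^{-\xi}-\phi_0)\,d\rho
\end{equation}
is smooth, with positive definite Hessian. So $\rho$ is balanced if and only if $\int\mu_{\phi_0}d\rho=0$.

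\begin{lemma}\label{l:ent}
{\rm(a)} We have $|\Ent\rho^\xi-\Ent\rho|\le C|\xi|$ and $|\xi|\le C(\Ent\rho+\Ent\rho^\xi+1)$. In particular, every $\rho$ of finite entropy has a balanced translate.

{\rm(b)} If $\rho\le K\rho'$, then $\Ent\rho\le C_K(\Ent\rho'+1)$. If $\rho$ is also balanced, then $\Ent\rho'\le C_K(\Ent_\T\rho'+1)$.
\end{lemma}
\begin{proof}
The first bound in (a) follows from \eqref{entxi}. For the second, apply \eqref{alpha} to $\phi_0^{-\xi}$, and note that $\Lambda(\phi_0^{-\xi})=\max_{\Pol_X}\langle x,-\xi\rangle\ge c|\xi|$.

The first bound in (b) follows from $f\log f\le f\log K+Kf'\log^+f'$, valid for $0\le f\le Kf'$ and $K\ge1$. If $\rho$ is balanced, it gives $\Ent\rho\le\Ent\rho^\xi\le C(\Ent\rho'^\xi+1)$ for every $\xi$. By (a), $|\xi|$ and then $\Ent\rho'$ are bounded by $C(\Ent\rho'^\xi+1)$.
\end{proof}

The following inequality is the key step.

\begin{prop}\label{p:MT}
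Suppose that $v\ge0$ and that $\bM^v_u$ is coercive for some $u$. Then there are $\gamma>1$ and $c,C>0$ such that, for all reduced $\phi\in\cE^1$ and all $\rho$,
\begin{align}
\log\int e^{-\gamma\varphi}d\rho_0&\le\gamma\bJ_v(\phi)+C,\label{MT}\\
\bQ_v(\rho,\phi)&\ge c\big(\Ent\rho+\bJ_v(\phi)\big)-C.\label{Qc}
\end{align}
In particular, $\bM^v_{u'}$ is coercive for every $u'$.
\end{prop}
\begin{proof}
In Steps 1 and 2, $g$ is a positive centred weight in a small uniform neighbourhood of $v$. Constants written $C_g$ may depend on $g$, and \emph{all others are independent of $g$}.

Translate $\phi$ so that $\bJ(\phi)\le\inf_\xi\bJ(\phi^\xi)+1$. By \eqref{J} and coercivity, we have both $\bM^g_u(\phi)\ge c\bJ(\phi)-C$ and $\bM^g_u(\phi)\ge\Ent\MA_u(\phi)-C\bJ(\phi)$. Hence there is $\delta_1>0$ with
\begin{equation}\label{entco}
\bM^g_u(\phi)\ge\delta_1\Ent_\T\MA_u(\phi)-C\qquad\text{on }\cE^1.
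\end{equation}
Fix $K$ with $g\le Ku$ for all our $g$, and put $\delta=\min(\frac12,\delta_1/2C_K)$.

\smallskip
\emph{Step 1: $\bQ_g(\rho,\phi)\ge\delta\Ent_\T\rho-C_g$ for all $\rho$ and all $\phi\in\cE^1$.}
Suppose this fails for some $g$. For $p\in(1,2]$, write $e=\Ent_\T\rho$ and consider the invariant functional
\[G_p(\rho,\phi)=\bQ_g(\rho,\phi)-e+(1-\delta)(1+e)^p.\]
Our assumption gives $\inf G_p\to-\infty$ as $p\to1$. For balanced $\rho$, \eqref{alpha} gives
\begin{equation}\label{Gp}
G_p=(1-\delta)(1+e)^p+\int\varphi\,d\rho-\bE_g(\phi)\ge(1-\delta)(1+e)^p-C(1+e)+\bJ_g(\phi).
\end{equation}
A minimizing sequence with $\rho_j$ balanced and $\Lambda(\phi_j)=0$ therefore has bounded entropy and, as $g>0$, bounded energy. Pass to weak limits $(\rho,\phi)$. Then $\rho$ is balanced, the entropy and $-\bE_g$ are lower semicontinuous, and $\int\varphi_jd\rho_j\to\int\varphi\,d\rho$ by the strong compactness of sets of measures of bounded entropy \cite{BBEGZ}. So $(\rho,\phi)$ minimizes $G_p$.

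By (P2), $\MA_g(\phi)=\rho$. Next vary $\rho$ as $\rho_s=(1+sf)\rho$, with $f$ bounded, invariant and of mean zero. For $\rho_s$, the gradient of \eqref{entxi} at $0$ is $O(s)$, so $\Ent_\T\rho_s=\Ent\rho_s+O(s^2)$. Hence
\begin{equation}\label{EL}
\kappa\log(\rho/\rho_0)+\varphi=\kappa e+\int\varphi\,d\rho\quad\rho\text{-a.e.},\qquad\kappa:=(1-\delta)p(1+e)^{p-1}.
\end{equation}
Let $p\to1$. By \eqref{Gp} we have $e\to\infty$ and $(1+e)^p\le C(1+e)$, so that $1-\delta\le\kappa\le C$.

The measure $\rho'=\MA_u(\phi)$ satisfies $K^{-1}\rho\le\rho'\le C_g\rho$. Integrating \eqref{EL} against $\rho'$, we get
\[\bM^g_u(\phi)+(\kappa-1)\Ent\rho'\le\kappa e+\int\varphi\,d\rho-\bE_g(\phi)+C_g\le G_p+(p-1)(1+e)^p+C_g\le o(e).\]
On the other hand, by \eqref{entco} and Lemma~\ref{l:ent}(b), the left side is at least
\[(\delta_1/C_K-\delta)\Ent\rho'-C\ge\delta\Ent\rho'-C\ge ce-C.\]
This is a contradiction.

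\smallskip
\emph{Step 2: there is $\delta'\in(0,1)$ such that $\bQ_g(\rho,\phi)\ge\delta'\Ent\rho-C_g$ for reduced $\phi$.}
Put $q=\bQ_g(\rho,\phi)+C_g+1\ge1$, with the constant of Step 1, and choose $\xi$ with $\Ent\rho^\xi\le q/\delta$. Applying \eqref{alpha} to $(\rho^\xi,\phi^\xi)$ gives $\bJ_g(\phi^\xi)\le Cq$. Since $\phi$ is reduced, $\bJ_g(\phi)\le\bJ_g(\phi^\xi)$. Lemma~\ref{l:proper} yields $|\xi|\le Cq$, and then $\Ent\rho\le Cq$ by Lemma~\ref{l:ent}(a).

\smallskip
\emph{Step 3: passing from $g$ to $v$.}
Fix $g=(1-\eps)v+\eps v_+$, with $\eps<\delta'$ so small that Step 2 applies. Let $\phi$ be reduced and $k\ge0$. Then $\phi^{(k)}$ is reduced, and
\[\bJ_g(\phi^{(k)})\le(1-\eps)\bJ_v(\phi)+\eps k.\]
Let $V_k=\rho_0(\varphi\le-k)$. If $V_k>0$, apply Step 2 to $\phi^{(k)}$ and to the normalized restriction of $\rho_0$ to $\{\varphi\le-k\}$, whose entropy is $-\log V_k$. We obtain
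\[-(1-\delta')\log V_k\ge(1-\eps)\big(k-\bJ_v(\phi)\big)-C_g.\]
Thus $V_k\le\min(1,Ce^{-\gamma_1(k-\bJ_v(\phi))})$, where $\gamma_1=\frac{1-\eps}{1-\delta'}>1$. Integrating in $k$ proves \eqref{MT} for any $\gamma\in(1,\gamma_1)$.

By \eqref{MT} and \eqref{gibbs}, $\bQ_v(\rho,\phi)\ge(1-\gamma^{-1})\Ent\rho-C$. Combined with \eqref{alpha}, this gives \eqref{Qc}. Finally, \eqref{J} and \eqref{alpha} give $\Ent\MA_{u'}(\phi)\ge c\bJ(\phi)-C$, so $\bM^v_{u'}$ is coercive.
\end{proof}

\section{Proof of the main results}

Until the end of \S\ref{s:converse}, $v\ge0$ is Lipschitz and $\int_\Pol v=1$.

\subsection{The scalar curvature equation}
For smooth weights of any sign, \eqref{scal} is solvable if and only if $\bM^v_1$ is coercive, and the solutions minimize $\bM_1^v$. This follows from \cite{CC,He,AJL}, see \cite[\S\S3--4]{ALN}. We need the Lipschitz case. We will use Mabuchi's identities (see \cite[\S4.1]{ALN}): for $\phi\in\cH$ and $\ell$ affine-linear,
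\begin{equation}\label{mabid}
\int\big(n+1-\tfrac12\Scal(\omega_\phi)\big)\ell(\mu_\phi)\MA_1(\phi)=\ell(0)=\int e^{h_{\omega_\phi}}\ell(\mu_\phi)\MA_1(\phi).
\end{equation}
By approximation, they hold for K\"ahler potentials in $W^{4,p}$, $p>2n$.

\begin{prop}\label{p:scal}
Condition {\rm(i)} of Theorem~\ref{main} holds if and only if $\bM^v_1$ is coercive.
\end{prop}
\begin{proof}
Suppose $\bM^v_1$ is coercive. By \eqref{J}, the functionals $\bM^{v_j}_1$, with $v_j$ as in \eqref{vj}, are uniformly coercive for large $j$. Their smooth minimizers have bounded scalar curvature and, after translation, bounded $\bJ$ and bounded entropy. By the estimates of \cite{CC}, these metrics are uniformly equivalent to $\omega_0$, and their normalized potentials are bounded in every $W^{4,p}$. A limit solves \eqref{scal}. Schauder theory shows that its potential is $C^{4,\alpha}$, and smooth if $v$ is smooth.

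Conversely, let $\phi$ be a $C^4$ solution. By \eqref{mabid}, $v$ is centred. Fix $p>2n$. For invariant $\psi$ close to $\phi$ in $W^{4,p}$, for $g\in W^{1,p}(\Pol_X)$ and for $\ell$ affine-linear, put
\[F(\psi,\ell,g)=\Scal(\omega_\psi)-2(n+1)+2(g+\ell)(\mu_\psi)\in L^p.\]
The map $\mu_\psi$ pushes $\MA_1(\psi)$ forward to the Duistermaat--Heckman measure, which has bounded density. So the map $\psi\mapsto g(\mu_\psi)$ and its differential are bounded by $C\|g\|_{W^{1,p}}$ for smooth $g$. By density, $F$ is $C^1$ in $(\psi,\ell)$, with differential jointly continuous in $(\psi,\ell,g)$.

At $(\phi,0,v)$, the $\psi$-differential is an elliptic operator of index zero from $W^{4,p}$ to $L^p$. Its bilinear form is a negative multiple of the Lichnerowicz form $\int\langle\bar\partial\nabla^{1,0}f,\bar\partial\nabla^{1,0}f'\rangle\omega_\phi^n$. This is the usual computation, in which the terms containing $d\Scal$ cancel by \eqref{scal}. Its integrated form involves only four derivatives of $\phi$, so it passes to $C^4$ limits. As $\T$ is maximal, the kernel and the cokernel consist of the affine-linear functions of $\mu_\phi$.

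The implicit function theorem therefore solves $F(\psi,\ell,g)=0$, with $\psi$ near $\phi$, for all $g$ in a small $W^{1,p}$-ball $B$ around $v$. If $g$ is centred, \eqref{mabid} forces $\ell=0$. If $g$ is also smooth, so is $\psi$, and then $\bM^g_1$ is coercive and $\bM_1^g\ge\bM_1^g(\psi)\ge-C$. By density, $\bM_1^g\ge-C$ for all centred $g\in B$. Taking one smooth centred $g\in B$, we conclude that $\bM^v_1=\frac12(\bM^g_1+\bM_1^{2v-g})$ is coercive.
\end{proof}

\subsection{Existence of weak solitons}

\begin{prop}\label{p:exist}
Suppose $\bM_1^v$ is coercive, and let $v_j$ be as in \eqref{vj}. For large $j$ there are reduced $\phi_j\in\cH$ with
\[\MA_{v_j}(\phi_j)=\rho_j:=e^{\bL(\phi_j)-\phi_j},\qquad\int e^{-\gamma\varphi_j}d\rho_0\le C.\]
A subsequence converges in $L^1$, up to an additive constant, to a weak $v$-soliton.
\end{prop}
\begin{proof}
Since $v_j\ge(1-o(1))v$, we have $\bQ_{v_j}\ge\bQ_v-o(1)\bJ_v$. So \eqref{Qc} remains true with $\bQ_{v_j}$ on the left, with uniform constants, and $\bM^{v_j}_{v_j}$ is coercive. By \cite{HL} there is a smooth $v_j$-soliton $\phi_j$, and it minimizes $\bD_{v_j}$ (see \cite{JP} for smoothness when $v_j$ is not log-concave). We take it reduced. Then
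\[\bQ_{v_j}(\rho_j,\phi_j)=\bD_{v_j}(\phi_j)\le\bD_{v_j}(\phi_0)=0.\]
Hence $\bJ_v(\phi_j)\le C$, and \eqref{MT} gives the integral bound.

Along a subsequence, $\phi_j\to\phi$ and $\rho_j\to\rho:=e^{\bL(\phi)-\phi}$, in $L^1$ and almost everywhere. Fix $\eta>0$ and put $g=v+\eta$, so that $\MA_g(\phi_j)\ge\rho_j$ for large $j$. After adding to the $\phi_j$ constants tending to $0$, we may assume that the sets $\{\phi_i=\phi_j\}$, $i\ne j$, are Lebesgue negligible. Locality then gives
\[\MA_g(\max(\phi_j,\dots,\phi_l))\ge\inf_{i\ge j}\rho_i.\]
Letting $l\to\infty$, the same bound holds for $\psi_j=(\sup_{i\ge j}\phi_i)^*$. By locality again, $\MA_g(\psi_j^{(k)})\ge{\bf 1}_{\{\varphi>-k\}}\inf_{i\ge j}\rho_i$. The $\psi_j$ decrease to $\phi$. Letting $j\to\infty$, then $\eta\to0$, then $k\to\infty$, we get $\MA_v(\phi)\ge\rho$. The left side has mass at most $1$, so equality holds.
\end{proof}

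\subsection{Weak solitons are polystable}
We use two known results. First, $\bL$ is convex along bounded subgeodesics \cite{Bo1}. Second, if $e^{-\phi}$ is integrable, then $\int e^{-\gamma\varphi}d\rho_0<\infty$ for some $\gamma>1$ \cite{Bo2}. By \cite{DK}, the latter bound is uniform on $L^1$-compact families of such metrics.

\begin{lemma}\label{l:min}
A weak $v$-soliton $\phi_*$ satisfies $\bE_v(\phi_*)>-\infty$ and minimizes $\bD_v$ on $\{\bE_v>-\infty\}$. In particular, $v$ is centred.
\end{lemma}
\begin{proof}
Put $\rho_*=e^{-\phi_*}$. Then $\eps_k:=\rho_*(\varphi_*\le-k)$ decays exponentially. The measures $\MA_v(\phi_*^{(k)})$ and $e^{-\phi_*^{(k)}}$ coincide with $\rho_*$ on $\{\varphi_*>-k\}$, and give mass at most $\eps_k$ to the complement. By concavity,
\[\bE_v(\phi_*^{(k)})\ge\int\varphi_*^{(k)}\MA_v(\phi_*^{(k)})\ge\int\varphi_*\,d\rho_*>-\infty.\]
Let $(\psi_t)_{t\in[0,1]}$ be the geodesic from $\phi_*^{(k)}$ to a bounded $\psi$, so that $|\dot\psi_0|\le k+C$. Since $\bL$ is convex along it, and $\bE_v$ is affine along it and concave,
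\[\bD_v(\psi)-\bD_v(\phi_*^{(k)})\ge\int\dot\psi_0\Big(e^{\bL(\phi_*^{(k)})-\phi_*^{(k)}}-\MA_v(\phi_*^{(k)})\Big)\ge-Ck\eps_k.\]
Let $k\to\infty$. Unbounded $\psi$ are handled by decreasing limits.
\end{proof}

\begin{lemma}\label{l:unique}
If $X$ admits a weak $v$-soliton, then the minimizers of $\bD_v$ on $\{\bE_v>-\infty\}$ are unique modulo $\T_\C$ and constants.
\end{lemma}
\begin{proof}
We follow the strategy of \cite{Bo1}. Normalize two minimizers by $\bL=0$, approximate them by decreasing sequences in $\cH$, and join these by geodesics. The geodesics decrease to a path $(\phi_t)_{t\in[0,1]}$ along which $\bE_v$ is constant and $\bL\le0$. By minimality, $\bL(\phi_t)=0$.

Let $\phi^j_t$ be a smooth $\eps$-geodesic \cite{Chen} within uniform distance $1/j$ of the $j$-th geodesic. The convex functions $L_j(t)=\bL(\phi_t^j)$ tend uniformly to $0$. Since $\phi^j_t\ge\phi_t-1/j$, the measures $\rho^j_t=e^{L_j(t)-\phi^j_t}$ converge to $\rho_t=e^{-\phi_t}$ in $L^1$, uniformly in $t$. Thus $\rho_t$ and $\phi_t$ are $L^1$-continuous on $[0,1]$, and the densities of $\rho_t$ and $\rho^j_t$ are uniformly bounded in some $L^\gamma$, $\gamma>1$.

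The stabilizer of $\rho_t$ in $\Aut(X)$ is compact. Indeed, it preserves the function $s\mapsto\int(\log|s|^2-m\phi_t)\,d\rho_t$ on $R_m\setminus\{0\}$, which differs from $\log\|s\|^2$ by a bounded amount. In particular, the stabilizer contains no nontrivial complex one-parameter subgroup. So a holomorphic vector field $H$ with $\int Hf\,d\rho_t=0$ for all $f\in C^\infty(X)$ must vanish. By compactness of $[0,1]$, there are finitely many functions $f_i$ such that, for large $j$, all $t$ and all holomorphic $H$,
\begin{equation}\label{inj}
|H|\le C\sum_i\Big|\int Hf_i\,d\rho_t^j\Big|.
\end{equation}

Dropping indices, let $V=V^j_t$ be the $(1,0)$-gradient, with respect to $\omega_0$, of the invariant complex-valued function which solves $e^{\phi}\partial_a(e^{-\phi}V^a)=\dot\phi-\dot L_j$. Then
\begin{equation}\label{cont}
\frac d{dt}\int f\,d\rho^j_t=\int Vf\,d\rho^j_t.
\end{equation}
Integration by parts gives Berndtsson's formula
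\[\ddot L_j=\int\Big(|\bar\partial V|_{\omega_0}^2+\ddot\phi+2\,{\rm Re}(V\dot\phi)+\phi_{a\bar b}V^a\bar V^b\Big)d\rho_t^j\ge\int|\bar\partial V|_{\omega_0}^2\,d\rho^j_t.\]
On a compact interval $I\subset(0,1)$ we have $\int_I\ddot L_j\to0$, so the right side tends to $0$ in $L^1(I)$.

Let $H^j_t$ be the $L^2(\omega_0)$-projection of $V$ onto the holomorphic fields. We claim that
\[\int|V-H^j_t|^2d\rho_t^j\le C\int|\bar\partial V|^2d\rho_t^j.\]
As $\rho^j_t\ge c\rho_0$, this holds with $\rho_0$ on the left. On a coordinate ball, H\"ormander's theorem solves $\bar\partial W=\bar\partial V$ with the required weighted bound. The field $V-H_t^j-W$ is holomorphic, so on a smaller ball its supremum is controlled by its unweighted norm. This proves the claim.

By convexity in $t$, we have $|\dot\phi^j_t|\le C(1+|\varphi^j_t|)$ on $I$. So for fixed $f$ the left side of \eqref{cont} is bounded on $I$. By \eqref{inj}, the fields $H^j_t$ are bounded in $L^2(I)$. A weak limit $H_t$ is $\T$-invariant and satisfies
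\[\frac d{dt}\int f\,d\rho_t=\int H_tf\,d\rho_t.\]
Taking $f$ real, we see that ${\rm Im}\,H_t$ preserves $\rho_t$ for almost every $t$. This field commutes with $\T$ and lies in the Lie algebra of a compact group containing $\T$, so it belongs to $\tor$. Hence ${\rm Re}\,H_t\in J\tor$, and the last equation shows that $\phi_t=\phi_{1/2}^{\xi(t)}$ for $t\in(0,1)$. By Lemma~\ref{l:proper} the $\xi(t)$ are bounded, and we may let $t$ tend to $0$ and to $1$.
\end{proof}

\begin{prop}\label{p:stab}
If $X$ admits a weak $v$-soliton $\phi_*$, then it is $v$-K-polystable on special test configurations.
\end{prop}
\begin{proof}
Let $\nu$ be the valuation of a special test configuration, and let $(s_i)$ be the basis defining $\psi_t[\lambda_\nu]$. For any quasi-monomial valuation $w$, define $\psi_t[\lambda_w]$ using the same basis. Suppose $w$ is monomial with weights $a_l$ in coordinates $z_l$ on a log resolution. The region $\{|z_l|^2\le\eps e^{-ta_l}\}$ has $\rho_0$-volume at least $ce^{-tA(w)}$, and on it $\psi_t[\lambda_w]-\phi_0\le-tA(w)+C$. So for $\gamma\ge1$,
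\begin{equation}\label{vol}
\int e^{-\gamma(\psi_t[\lambda_w]-\phi_0)}d\rho_0\ge c\,e^{(\gamma-1)tA(w)}.
\end{equation}

Take $\phi^j\in\cH$ decreasing to $\phi_*$, and let $\phi^j_t$ be the rays of the test configuration issued from $\phi^j$. Along each ray, $\bE_v$ has slope $-\beta_v(\nu)$. The functional $\bL$ is convex, and bounded above by \eqref{vol} with $\gamma=1$, so it is nonincreasing. The decreasing limit $\phi_t=\lim_j\phi^j_t$ therefore satisfies
\[\bE_v(\phi_t)=\bE_v(\phi_*)-t\beta_v(\nu),\qquad\bD_v(\phi_t)\le\bD_v(\phi_*)+t\beta_v(\nu).\]
Lemma~\ref{l:min} gives $\beta_v(\nu)\ge0$.

Suppose $\beta_v(\nu)=0$. By Lemma~\ref{l:unique}, $\phi_*^{\xi(t)}=\phi_t\le\psi_t[\lambda_\nu]+C$ for some $\xi(t)$, and $|\xi(t)|\le C(t+1)$ by Lemma~\ref{l:proper}. Choose a sequence $t\to\infty$ along which $\xi(t)/t\to\xi$. With $w=\nu_{-\xi}$, we get $\phi_*\le\psi_t[\lambda_w]+o(t)$. Now take $\gamma>1$ with $\int e^{-\gamma\varphi_*}d\rho_0<\infty$. Then \eqref{vol} forces $A(w)=0$. So $w$ is trivial and $\nu=\wt_\xi$.
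\end{proof}

\subsection{From polystability to coercivity}\label{s:converse}
A \emph{complement} of a pair $(Z,\Delta)$ is an effective $\Q$-divisor $\Gamma\sim_\Q-K_Z-\Delta$ such that $(Z,\Delta+\Gamma)$ is lc. We use the following results.
\begin{itemize}
\item[(A1)] \cite[Lemma~3.2]{LXZ} Let $Z$ be a $\Q$-factorial projective variety of Fano type, and $F$ a reduced divisor. If $(Z,\Delta+(1-\eps)F)$ has a complement, then so does $(Z,\Delta+F)$, provided $\eps$ is below a bound depending only on $\dim Z$ and the coefficients of $\Delta$.
\item[(A2)] \cite[Theorem~4.2]{LXZ} Let $\nu$ be monomial on a log smooth model $(Y,E)$ over $X$, and an lc place of a complement $\Gamma$ of $X$. Suppose the strict transform of $\Gamma$ dominates an effective ample $\Q$-divisor containing no stratum of $E$. Then ${\rm gr}_\nu R$ is finitely generated and ${\rm Proj}\,{\rm gr}_\nu R$ is klt.
\item[(A3)] \cite[Lemmas~2.7 and 2.10]{LX2} Let $\nu$ have $\Q$-independent weights in a cone $\sigma$ of monomial valuations. For any $\eps>0$, $\nu$ is a nonnegative combination of divisorial valuations $\ord_{F_i}\in\sigma$, each within distance $\eps$ of a multiple $q_i\nu$. If ${\rm gr}_\nu R$ is finitely generated, then ${\rm gr}_wR\cong{\rm gr}_\nu R$, with the same generators, for all $w\in\sigma$ near $\nu$.
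\end{itemize}

\begin{lemma}\label{l:val}
Suppose $X$ is $v$-K-polystable on special test configurations. Then $\beta_v(\nu)\ge0$ for every invariant valuation with $A(\nu)<\infty$, and equality holds only if $\nu=\wt_\xi$ for some $\xi$.
\end{lemma}
\begin{proof}
\emph{Step 1: the inequality.} The minimal model program of \cite{LX1} attaches to an equivariant normal ample test configuration an integer $d>0$ and an equivariant special test configuration. This construction involves no weight. Han--Li \cite{HL} proved that for smooth $g>0$, the invariant $\bD_g^{\rm NA}$ of the special configuration is at most $d$ times that of the original one. Taking $g=v_j$ and letting $j\to\infty$, we get $\bD^{\rm NA}_v\ge0$ on all equivariant ample test configurations.

Apply this to the configuration generated by $\lfloor\lambda_\nu\rfloor$ on $R_m$. Its potential satisfies $A(\nu)+\chi(\nu)\le0$, and its invariant $S_v$ tends to $S_v(\lambda_\nu)=-\beta_v(\nu)$ as $m\to\infty$. Hence $\beta_v(\nu)\ge0$.

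For the equality case we need a substitute for the positivity of $v$. Let $0\ne s\in R_{l,\alpha_0}$. For a small rational $\eta>0$ and $k=\lfloor\eta m\rfloor$, put
\[W_{m,\alpha}=s^kR_{m-kl,\alpha-k\alpha_0}\subset R_{m,\alpha}.\]
If $\eta$ is small enough, then
\begin{equation}\label{count}
\lim_m\frac1{N_m}\sum_\alpha v(\alpha/m)\dim W_{m,\alpha}=(1-\eta l)^n\int_\Pol v\big((1-\eta l)x+\eta\alpha_0\big)>\frac12.
\end{equation}

\smallskip
\emph{Step 2: equality, for $\nu$ quasi-monomial and nontrivial.} We follow \cite{LXZ,BLXZ}. Choose an equivariant log smooth model $\pi\colon(Y,E)\to X$ on which $\nu$ lies in a cone $\sigma$, with $\Q$-independent weights. We first claim that for every eigensection $s$, with divisor $D$, the valuation $\nu$ is an lc place of a complement $\Gamma\ge\eps D$, for some $\eps>0$.

Take bases $(s_{\alpha,i})$ of the $R_{m,\alpha}$ compatible with both $\nu$ and $W_{m,\alpha}$. Let $B_m\sim_\Q-K_X$ be the normalized sum of their divisors, with nonnegative rational coefficients within $1/m$ of $v(\alpha/m)$. Then $\nu(B_m)\to S_v(\nu)=A(\nu)$, and $B_m\ge\frac\eta2D$ for large $m$ by \eqref{count}.

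Applying \eqref{Sm} to $v$ plus a small constant, and using Step 1, we get $w(B_m)\le(1+o(1))A(w)$, uniformly over invariant valuations $w$. As $B_m$ is invariant, there are rational numbers $c_m<1$, $c_m\to1$, such that the pairs $(X,c_mB_m)$ are klt. Their log discrepancy functions $A_m$ satisfy $A_m(\nu)\to0$. For large $m$ we have $c_mB_m\ge\eps D$, where $\eps=\eta/3$.

On $\sigma$ the functions $A_m$ are convex and homogeneous, with $0\le A_m\le A$. So they are uniformly Lipschitz in a conical neighbourhood of $\nu$. Given $\eps'\in(0,1)$, (A3) therefore provides divisors $F_i$, whose cone contains $\nu$, with $A_m(F_i)<\eps'$ for large $m$. By \cite{BCHM} we can extract the exceptional $F_i$ on a $\Q$-factorial model $Z$, which is of Fano type.

Let $D_Z$ be the strict transform of $D$, with the components $F_i$ removed. The pair $(Z,\eps D_Z+(1-\eps')\sum F_i)$ has a complement, obtained from the crepant pull-back of $c_mB_m$ by adding a general divisor. For small $\eps'$, (A1) gives a complement of $(Z,\eps D_Z+\sum F_i)$. Pushing forward, we get a complement $\Gamma\ge\eps D$ of $X$ having all the $F_i$ as lc places. By convexity $\nu$ is an lc place too, which proves the claim.

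Now take $G$ very ample on $Y$. After adding a fixed invariant divisor, $\pi_*|G|$ becomes an invariant linear subsystem of some $|-lK_X|$. The minimum of $\nu$ on it is attained at an invariant divisor $D$. Let $\Gamma=\eps D+\Gamma'$ be given by the claim, and let $D'$ be a general member of the system. Log canonicity is an open condition and $\nu(D')=\nu(D)$. So $\eps D'+\Gamma'$ is a complement with lc place $\nu$, and it satisfies the hypothesis of (A2).

Thus ${\rm gr}_\nu R$ is generated by finitely many eigensections, and ${\rm Proj}\,{\rm gr}_\nu R$ is klt. By (A3), a fixed set of monomials in these sections forms a basis of $R$ compatible with all $w\in\sigma$ near $\nu$. These $w$ are therefore invariant, and $\beta_v$ is linear near $\nu$. Being nonnegative and zero at $\nu$, it vanishes near $\nu$. The rational $w$ near $\nu$ come, after scaling, from special test configurations, so they are of the form $\wt_\xi$. Passing to the limit, $\nu$ is constant on each $R_{m,\alpha}\setminus\{0\}$. Hence $\nu$ is also of this form.

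\smallskip
\emph{Step 3: equality in general.} Let $\nu$ be nontrivial with $\beta_v(\nu)=0$. By \cite{Xu}, the log canonical threshold of the graded sequence of valuation ideals of $\nu$ is computed by a quasi-monomial valuation $w$. After scaling, $w\ge\nu$ on $R$ and $A(w)\le A(\nu)$.

Extend $w$ to $\T_\C\times X$ by the Gauss rule, and restrict the result along the action morphism $\T_\C\times X\to X$. This gives an invariant valuation $w'$, which agrees with $w$ on eigensections. It is quasi-monomial, being a restriction of an Abhyankar valuation. We have $A(w')\le A(w)$, because the action morphism is smooth.

Hence $0\le\beta_v(w')\le\beta_v(\nu)=0$. It follows that $S_v(w')=S_v(\nu)$ and, by Step 2, that $w'=\wt_\xi$. Suppose $w'(s)-\nu(s)=c>0$ for some eigensection $s$. Then $\nu\le w'-kc$ on $W_{m,\alpha}\setminus\{0\}$, and \eqref{count} gives $S_v(\nu)\le S_v(w')-\eta c/2$, which is absurd. So $\nu=w'$.
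\end{proof}

\begin{prop}\label{p:coer}
If $X$ is $v$-K-polystable on special test configurations, then $\bM^v_1$ is coercive.
\end{prop}
\begin{proof}
The functional $\bM:=\bM_1^v=\bM^1_1+\bE_1-\bE_v$ is lower semicontinuous and geodesically convex on $\cE^1$ \cite{BDL}. If it is not coercive, there are reduced $\phi_j\in\cH$ with $\bM(\phi_j)\le\bJ(\phi_j)/j-j$. Then $T_j:=\bJ(\phi_j)\to\infty$.

Let $(\phi_{j,t})_{t\in[0,T_j]}$ be the geodesic from $\phi_0$ to $\phi_j$. For each $\xi$, the path $t\mapsto\phi_{j,t}^{t\xi}$ is a geodesic issued from $\phi_0$, and $\Lambda$ is linear along such geodesics \cite{Dar}. So every $\phi_{j,t}$ is reduced. By convexity and the compactness theorem of \cite{BBEGZ}, a subsequence converges, as in \cite{BBJ}, to a ray of reduced metrics $\phi_t\in\cE^1$ with
\[\bE_1(\phi_t)=-t,\qquad\bM(\phi_t)\le\bM(\phi_0).\]
This ray is not of the form $\phi_0^{t\xi}+ct$, since such a ray consists of reduced metrics only when $\xi=0$ and $c=0$.

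By \cite{Li2}, a ray along which the K-energy $\bM_1^1$ has finite slope is maximal, hence determined by its origin and its non-Archimedean potential $\chi$. Moreover, that slope is at least the non-Archimedean K-energy of $\chi$. If $e$ denotes the slope of $\bE_v$, this reads
\begin{equation}\label{NA}
\int(A+\chi-e)\,\MA^{\rm NA}(\chi)\le0.
\end{equation}

The potential $\chi$ is a decreasing limit of potentials $\chi_j$ of equivariant ample test configurations, whose rays dominate $\phi_t$ \cite{BBJ,Li1}. Consequently, the probability measure $\MA^{\rm NA}(\chi)$ is carried by invariant valuations, and by \eqref{NA} these have $A<\infty$. Let $\lambda_j$ be the filtration of $\chi_j$. Since $v\ge0$, we have $e\le S_v(\lambda_j)$, and $S_v$ is monotone. From $\lambda_j\le\nu+m\chi_j(\nu)$ we get $e\le S_v(\nu)+\chi(\nu)$, that is,
\[A(\nu)+\chi(\nu)-e\ge\beta_v(\nu).\]
By \eqref{NA} and Lemma~\ref{l:val}, almost every $\nu$ is of the form $\wt_\xi$ and satisfies $A(\nu)+\chi(\nu)=e$.

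If $\wt_\xi$ and $\wt_{\xi'}$ are two such valuations, then on $R_{m,\alpha}$ we have $\lambda_j\le m(e+o(1))+\min(\langle\alpha,\xi\rangle,\langle\alpha,\xi'\rangle)$ as $j\to\infty$. Therefore
\[0\le\int_\Pol\min(\langle x,\xi\rangle,\langle x,\xi'\rangle)\,v=-\frac12\int_\Pol|\langle x,\xi-\xi'\rangle|\,v,\]
and $\xi=\xi'$. So $\MA^{\rm NA}(\chi)$ is the Dirac mass at $\wt_\xi$, which is also the Monge--Amp\`ere measure of the ray $\phi_0^{t\xi}$. By uniqueness for the non-Archimedean Monge--Amp\`ere equation \cite{BJ}, we get $\phi_t=\phi_0^{t\xi}+ct$. This is a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{p:scal} and \ref{p:exist} give (i)$\Rightarrow$(ii). Proposition~\ref{p:stab} gives (ii)$\Rightarrow$(iii). Propositions~\ref{p:coer} and \ref{p:scal} give (iii)$\Rightarrow$(i). Uniqueness follows from Lemmas~\ref{l:min} and \ref{l:unique}.
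\end{proof}

If $v$ is smooth and positive, Proposition~\ref{p:exist} applies with $v_j=v$. By uniqueness, every weak $v$-soliton is then smooth.

\begin{cor}\label{c:weighted}
Let $u>0$ and $v\ge0$ be smooth, with $\int_\Pol u=\int_\Pol v=1$. Then $2\pi c_1(X)$ contains a $(u,\tilde u+2(u-v))$-cscK metric if and only if the conditions of Theorem~\ref{main} hold.
\end{cor}
\begin{proof}
The existence of such a metric is equivalent to the coercivity of $\bM_u^v$, by \cite{AJL,DJL,HLiu,JP} (see \cite{Nak}). By Proposition~\ref{p:MT}, coercivity does not depend on $u$.
\end{proof}

\begin{prop}\label{p:sharp}
Let $X$ be a toric Fano manifold and $\eps>0$. There is a smooth centred weight $v\ge-\eps$ for which condition {\rm(iii)} of Theorem~\ref{main} holds and condition {\rm(i)} fails.
\end{prop}
\begin{proof}
Every invariant valuation is of the form $\wt_\xi$, so (iii) holds for every centred weight. Fix $\xi\ne0$ and put $f=|\langle x,\xi\rangle|$. Let $v=(1+a)b-av_+$, where $a=\eps/\max v_+$ and $b\ge0$ is smooth and centred. If $b$ is supported close enough to $0$, then $\int_\Pol fv<0$.

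A solution of \eqref{scal} would give Donaldson's inequality \cite{Don} for the convex function $f$:
\[\int_{\partial\Pol_X}f\,d\sigma\ge\int_{\Pol_X}(n+1-v)f\,dx.\]
As $\Pol_X$ is reflexive and $f$ is homogeneous of degree one, the left side equals $(n+1)\int_{\Pol_X}f\,dx$. This contradicts $\int_\Pol fv<0$.
\end{proof}

\subsection{Mabuchi solitons}

\begin{lemma}\label{l:vX}
There is a unique affine-linear function $\ell_X$ such that $v_X=\max(\ell_X,0)$ is centred. Let $\phi\in\cH$, and let $f\ge0$ satisfy $\int f\,\ell(\mu_\phi)\MA_1(\phi)=\ell(0)$ for all affine-linear $\ell$. Then
\[\int f^2\MA_1(\phi)\ge\int_\Pol v_X^2+\int\big(f-v_X(\mu_\phi)\big)^2\MA_1(\phi).\]
\end{lemma}
\begin{proof}
The function $\ell\mapsto\frac12\int_\Pol\max(\ell,0)^2-\ell(0)$ is convex, and it is proper because $0$ is interior to $\Pol_X$. Its critical points are exactly the required $\ell_X$. The inequality follows from
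\[\int f\,v_X(\mu_\phi)\MA_1(\phi)\ge\ell_X(0)=\int_\Pol v_X\ell_X=\int_\Pol v_X^2.\]
Applying it to two solutions gives uniqueness.
\end{proof}

By \eqref{mabid}, the lemma applies to $f=e^{h_\omega}$, and to $f=n+1-\frac12\Scal(\omega)$ when this is nonnegative. The same identity shows that $n+1-\frac12\ell_{\rm ext}$ is centred, so it equals $v_X$ whenever it is nonnegative.

We define $X^\circ$ as the union of the sets $\{s\ne0\}$, over all nonzero $s\in R_{m,\alpha}$ with $\ell_X(\alpha/m)>0$.

\begin{proof}[Proof of Corollary~\ref{c:mab}]
By Theorem~\ref{main}, only the regularity remains to be proved. In \eqref{vj} take $\hat v_j=\exp(b_j\circ\ell_X)$. Here $b_j$ is a smooth increasing concave function on the real line, with $b_j\ge\log$ on $(0,\infty)$ and $b_j=\log$ on $[1/j,\infty)$. Then $f=\log v_j$ is concave on $\tor^*$. Let $\phi=\phi_j$ be as in Proposition~\ref{p:exist}, and write $\omega$ and $\mu$ for its curvature and momentum map. All constants below are independent of $j$.

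Fix $0\ne s\in R_{m,\alpha}$ with $\ell_X(x_0)>0$, where $x_0=\alpha/m$. Scale $s$ so that $\theta:=\frac1m\log|s|^2\le\phi_0$. On $\{s\ne0\}$ the metric $\theta$ is flat, with constant momentum map $x_0$. Choose $a\in(0,\frac12)$ and $r>0$ such that $\ell_X\ge c>0$ on the $r$-neighbourhood $U$ of $(1-2a)x_0+2a\Pol_X$. Then $v_j\ge c/2$ on $U$ for large $j$.

\smallskip
\emph{The $C^0$ bound.} We use an auxiliary Monge--Amp\`ere equation, in the manner of \cite{CC}. By Yau's theorem, there is $\psi\in\cH$ with $\Lambda(\psi)=0$ and $\MA_1(\psi)=\kappa_j(1-\varphi)\rho_j$. By Proposition~\ref{p:exist}, the normalizing constants satisfy $c\le\kappa_j\le1$, and the densities are bounded in some $L^p$ with $p>1$. Hence $\psi\ge\phi_0-C$ by \cite{Kol}.

At a minimum point of $\phi-(1-2a)\theta-2a\psi$, we have $\mu=(1-2a)x_0+2a\mu_\psi\in U$ and $\omega\ge2a\omega_\psi$. So $\rho_j=\MA_{v_j}(\phi)\ge c(1-\varphi)\rho_j$ at this point, which gives $\varphi\ge-C$ there. Since $\theta,\psi\le\phi_0$, the minimum is at least $-C$. Thus
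\begin{equation}\label{C0}
\varphi\ge(1-2a)(\theta-\phi_0)-C\qquad\text{on }X.
\end{equation}

\smallskip
\emph{The Laplacian bound.} In a basis $(\xi_k)$ of $\tor$, put
\[\Delta_f=\tr_\omega\ddb+\sum_kf_{,k}(\mu)Y_{\xi_k},\qquad\tau=\tr_{\omega_0}\omega.\]
The soliton equation says that $\log(\omega^n/\omega_0^n)+f(\mu)+\varphi$ is a fixed smooth function, up to a bounded constant. Moreover,
\[\tr_{\omega_0}\ddb\langle\mu,\xi\rangle=\tr_{\omega_0}{\mathcal L}_{Y_\xi}\omega=Y_\xi\tau+O(\tau).\]
The Aubin--Yau inequality and the concavity of $f$ therefore give
\[\Delta_f\log\tau\ge-C\big(1+\tr_\omega\omega_0+|df(\mu)|\big).\]
Let $\theta'=(1-a)\theta+a\phi_0$. The ball of radius $r$ around $\mu_{\theta'}$ lies in $U$. By concavity, $\langle df(\mu),\mu_{\theta'}-\mu\rangle\ge r|df(\mu)|-f(\mu)-C$, so that
\[\Delta_f(\theta'-\phi)\ge a\tr_\omega\omega_0+r|df(\mu)|-f(\mu)-C.\]

Take $B\ge1/a$ large. At a maximum point of $\log\tau+B(\theta'-\phi)$ we obtain $\tr_\omega\omega_0-Bf(\mu)\le C$. As $f\le C$ on $\Pol_X$, both $\tr_\omega\omega_0$ and $-f(\mu)$ are bounded above at this point. So $\tau\le C\omega^n/\omega_0^n\le Ce^{-\varphi}$ there. By \eqref{C0}, the maximum is at most
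\[C-\varphi+B(\theta'-\phi)\le C+(Ba-1+2a)(\theta-\phi_0)\le C.\]
Hence $\tau\le Ce^{-B(\theta-\phi_0)}$ on $\{s\ne0\}$.

On compact subsets of $\{s\ne0\}$, the equation now gives $C^{-1}\omega_0\le\omega\le C\omega_0$ and $v_j(\mu)\ge c$. So $\mu$ stays in a compact subset of $\{\ell_X>0\}$, where $v_j\to\ell_X$ smoothly. The potentials are bounded in $C^{1,\alpha}$, so $\omega^n/\omega_0^n$ is bounded in $C^\alpha$. The $C^{2,\alpha}$ estimate of \cite{Wang} and Schauder theory give smooth convergence on $X^\circ$ to the weak soliton. Taking $\ddb\log$ of the equation yields the stated formula for the Ricci form.
\end{proof}

\end{document}
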